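\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ekeland-Hofer capacities of the real bidisc in every dimension]{All the Ekeland-Hofer capacities of the real bidisc in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D^n\times D^n\subset\C^n$ be the Lagrangian product of two real unit balls. We determine its $k$-th Ekeland-Hofer capacity for every $k$ and every $n\ge2$. The value is the length of a regular star polygon inscribed in the unit circle, selected by an explicit rule. We deduce obstructions to symplectic embeddings.
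\end{abstract}
\subjclass[2020]{Primary 53D05. Secondary 53D35}
\keywords{Ekeland-Hofer capacities, Lagrangian products, billiards.}
\maketitle

\section{Introduction and Main Result}

Gromov's non-squeezing theorem \cite{G85} showed that symplectic embeddings obey constraints which the volume does not detect. Many of these constraints are expressed through capacities, that is, numerical invariants which are monotone under symplectic maps and scale like an area. Ekeland and Hofer \cite{EH89,EH90} attached a whole sequence $c_1\le c_2\le\cdots$ of capacities to each subset of $\C^n$. Their definition is a minimax over an infinite dimensional space of loops, and there are few domains for which the entire sequence has been found.

Write the points of $\C^n$ as $z=x+iy$ with $x,y\in\R^n$, and use the symplectic form $\sum dx_j\wedge dy_j$. The subject of this paper is the real, or Lagrangian, bidisc
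\[
D^n\times D^n:=\{x+iy\in\C^n : |x|<1,\ |y|<1\},
\]
whose characteristic flow is the billiard flow in the unit ball of $\R^n$. Baracco, Fassina and Pinton \cite{BFP20} proved that the first three Ekeland-Hofer capacities of $D^2\times D^2$ are $4$, $3\sqrt3$ and $8$. We compute all the capacities in all dimensions (see Theorems \ref{lower} and \ref{upper}).

\begin{maintheorem}
For all $n\ge2$ and $k\ge1$,
\[
c_k(D^n\times D^n)=\max_{\substack{a\in\Z\\ 1\le a\le\lceil k/n\rceil}}2q_a\sin\frac{\pi a}{q_a},
\qquad q_a:=k+1-(n-2)(a-1).
\]
In particular, for $k\le n$ the capacity $c_k(D^n\times D^n)$ is the perimeter $2(k+1)\sin\frac{\pi}{k+1}$ of the regular $(k+1)$-gon inscribed in the unit circle.
\end{maintheorem}

The first values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 &c_1&c_2&c_3&c_4&c_5&c_6&c_7\\ \hline
n=2&4&3\sqrt3&8&10\sin\frac{2\pi}5&12&14\sin\frac{3\pi}7&16\\
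n=3&4&3\sqrt3&4\sqrt2&8&10\sin\frac{2\pi}5&6\sqrt3&12\\
n=4&4&3\sqrt3&4\sqrt2&10\sin\frac{\pi}5&8&10\sin\frac{2\pi}5&6\sqrt3
\end{array}
\]

The value $c_1=4$ is known in every dimension \cite{AO14,AKO14}. For higher capacities, the closest earlier work concerns $n=2$. Ramos \cite{R17} identified $D^2\times D^2$ with a concave toric domain. From this and the toric formulas of Gutt and Hutchings \cite{GH18}, Kerman and Liang \cite{KL21} obtained all the Gutt-Hutchings capacities of $D^2\times D^2$. These are the numbers given by our theorem for $n=2$. The preprint \cite{GR24} of Gutt and Ramos states that the two sequences of capacities agree on star-shaped domains. (Li and Zhang \cite{LZ26} report a non-convex counterexample for $k=1$, due to Gutt and Ramos, and announce a different comparison theorem.) We therefore claim no novelty for the values when $n=2$.

For $n\ge3$ we know of no toric model of the bidisc, and of no earlier computation of its higher Ekeland-Hofer or Gutt-Hutchings capacities. It is remarked in \cite{BFP20} that the method used there can be adapted to $\C^3$, but no values are given. Our proof starts from the definition of Ekeland and Hofer and uses no comparison with Floer theory.

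For the lower bound we use a Hamiltonian isotopy to place certain non-convex circular domains inside the bidisc. These domains play the part of the inscribed ellipsoids in the treatment of concave toric domains in \cite{GH18}. Their capacities are estimated through an area inequality for holomorphic discs with a prescribed order of contact with the cone $z_1^2+\dots+z_n^2=0$. For the upper bound we replace the wall of the billiard by the potential $|x|^p$, and we use the Morse index to limit the orbits that a minimax can select. Approximating billiards by smooth potentials under a Morse index bound is an idea of Benci and Giannoni \cite{BG89} (see also \cite{AM11,I12}), and index bounds for equivariant minimax values go back to \cite{EH87}.

Section \ref{back} fixes the notation and recalls the capacities. The approximation by potentials is carried out in Section \ref{pot}, and the circular domains are studied in Section \ref{circ}. Section \ref{cap} proves the Main Theorem, and Section \ref{appl} applies it to embedding problems.

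\section{Background}\label{back}

\subsection{Basic definitions and notations}
We let $S^1=\R/\Z$. Integrals without limits, and the norms $\|\cdot\|_p$, are taken over $S^1$. The product $z\cdot w=\sum z_jw_j$ is complex bilinear. The flow of a Hamiltonian $H$ is given by $\dot z=i\nabla H(z)$. We shall use the $O(n)$-invariant functions
\[
\rho=|z|^2,\qquad Q=z\cdot z=|x|^2-|y|^2+2i\,x\cdot y,\qquad
L=\Big(\sum_{j<l}(x_jy_l-x_ly_j)^2\Big)^{1/2}.
\]
They satisfy
\begin{equation}\label{rel}
\rho^2=|Q|^2+4L^2,\qquad D^n\times D^n=\{\rho+|\re Q|<2\}.
\end{equation}
By conservation of angular momentum, $L^2$ Poisson commutes with every smooth $O(n)$-invariant function.

By a \emph{gauge} we mean a continuous function $G$ on $\C^n$ which is positive away from $0$ and positively homogeneous of degree $2$. We call it smooth if it is smooth away from $0$. In that case $\Sigma(G)$ denotes the set of all positive periods of the closed orbits of its flow $\phi_t$ on $\{G=1\}$. It is well known that $\Sigma(G)$ has measure zero. Indeed, each period is a critical value of the function $(z,t)\mapsto t+\frac12\omega(\phi_t(z),z)$ on $\{G=1\}\times\R$, where $\omega$ is the symplectic form, and Sard's theorem applies.

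\subsection{Closed billiard orbits in the ball}
For positive integers $a,q$ put
\[
\ell(a,q):=2q\sin\frac{\pi a}{q},\qquad \kappa(a,q):=q-1+(n-2)(a-1).
\]
If $q\ge 2a$, then $\ell(a,q)$ is the length of the planar billiard orbit which closes up after $q$ bounces and $a$ turns. Define
\begin{equation}\label{lnk}
\ell_{n,k}:=\max\{\ell(a,q): 1\le a\le q/2,\ \kappa(a,q)\le k\}.
\end{equation}
The length $\ell(a,q)$ increases with $q\ge2a$. Moreover $\kappa(a,q)\le k$ means $q\le q_a$, and $2a\le q_a$ means $a\le\lceil k/n\rceil$. Hence the Main Theorem says that $c_k(D^n\times D^n)=\ell_{n,k}$.

\subsection{Ekeland-Hofer symplectic capacities}
The Fadell-Rabinowitz index $\alpha(X)$ of a metrizable $S^1$-space $X$ is the least $j\ge0$ such that the $j$-th power of the Euler class $e\in H^2_{S^1}(X;\Q)$ vanishes, and is $\infty$ if there is no such $j$. Here we use \v Cech cohomology. The index has the following properties \cite{FR78}.
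\begin{itemize}
\item If there is a continuous equivariant map $X\to Y$, then $\alpha(X)\le\alpha(Y)$.
\item A closed invariant subset has an invariant open neighborhood with the same index.
\item $\alpha(X\cup Y)\le\alpha(X)+\alpha(Y)$ if each of the invariant sets $X,Y$ is open or closed.
\item If $V$ is a representation of real dimension $2d$ with no non-zero fixed vector, then $V\setminus\{0\}$ and the unit sphere of $V$ have index $d$.
\end{itemize}

Let $E$ be the Hilbert space of loops $z(t)=\sum_{j\in\Z}z_je^{2\pi ijt}$, $z_j\in\C^n$, for which $\|z\|^2=|z_0|^2+2\pi\sum|j||z_j|^2$ is finite. It embeds compactly in $L^p$ for $p<\infty$, and $S^1$ acts on it by time shift. The sign of $j$ gives a splitting $E=E^-\oplus E^0\oplus E^+$. We write $S^+$ for the unit sphere of $E^+$, and
\[
\A(z)=\pi\sum_j j|z_j|^2=\tfrac12\big(\|z^+\|^2-\|z^-\|^2\big),\qquad \A_H(z)=\A(z)-\int H(z).
\]
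Let $\Gamma$ be the group of homeomorphisms of $E$ of the form
\[
h(z)=e^{\gamma^+(z)}z^++z^0+e^{\gamma^-(z)}z^-+K(z).
\]
Here $\gamma^\pm\colon E\to\R$ are continuous, invariant and bounded on bounded sets. The map $K$ is continuous, equivariant, and sends bounded sets to precompact sets. All three vanish on $\{\A\le0\}$ and outside some ball. For an invariant set $\xi\subset E$ and a Hamiltonian $H\geq 0$ of at most quadratic growth, put
\[
\ind\xi:=\inf_{h\in\Gamma}\alpha\big(\xi\cap h(S^+)\big),\qquad
c_{H,k}:=\inf\{\sup\A_H(\xi):\ind\xi\ge k\}.
\]
A smooth $H\ge0$ is \emph{admissible} for a bounded set $\Omega$ if it vanishes near $\overline\Omega$ and equals $\beta|z|^2$ near infinity, where $\beta>\pi$ and $\beta\notin\pi\Z$. The capacity $c_k(\Omega)$ is the infimum of $c_{H,k}$ over the admissible $H$.

By \cite{EH90}, $c_k$ is monotone under inclusion, is invariant under compactly supported symplectomorphisms, and satisfies $c_k(r\Omega)=r^2c_k(\Omega)$. We record two standard facts.

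\begin{lemma}\label{spheres}
If $\ind\xi\ge k$, then $\alpha(\xi\cap RS^+)\ge k$ for every $R>0$.
\end{lemma}
\begin{proof}
Let $\delta=\frac12\min(1,R)$. Take an increasing homeomorphism $\psi$ of $[0,\infty)$ with $\psi(1)=R$ which is the identity on $[0,\delta]$ and near infinity. Take a continuous $\chi\colon[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[\delta,\infty)$. Let $h$ keep $z^0,z^-$ fixed and rescale $z^+$ so that its norm changes from $s$ to $(1-\chi)s+\chi\psi(s)$, where $\chi=\chi(\|z^0+z^-\|)$. Then $h\in\Gamma$ and $h(S^+)=RS^+$.
\end{proof}

As in \cite{BFP20}, it is convenient to use Hamiltonians that are functions of a gauge.

\begin{lemma}\label{crit}
Let $G$ be a smooth gauge and $H=f(G)$, where $f\ge0$ is smooth, vanishes near $0$, and has constant positive slope $\beta\notin\Sigma(G)$ near infinity. If $0<c_{H,k}<\infty$, then $c_{H,k}$ is a critical value of $\A_H$.
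\end{lemma}
\begin{proof}
We recall the argument (see \cite{EH90} and \cite[Chapter 3]{HZ94}). We have $\nabla\A_H(z)=z^+-z^--b(z)$ with $b$ compact and globally Lipschitz. Thus bounded Palais-Smale sequences have convergent subsequences. An unbounded one would give, after normalization, a non-zero $1$-periodic orbit of $\beta G$, and there is none.

Suppose that $c=c_{H,k}$ is a regular value. Let $\eta_t$ be the flow of $-\chi(\A_H)\nabla\A_H$, where $\chi$ is a cut-off supported in $(0,\infty)$ and equal to $1$ near $c$. For suitable $\varepsilon,T>0$, the map $\eta_T$ sends $\{\A_H\le c+\varepsilon\}$ into $\{\A_H\le c-\varepsilon\}$. If the vector field is also cut off outside a large ball, its flow lies in $\Gamma$, by variation of constants and because $\A_H\le\A$. So on each bounded set $h(S^+)$ the map $\eta_T^{-1}$ agrees with an element of $\Gamma$. It follows that $\ind\eta_T(\xi)\ge\ind\xi$ for all $\xi$, which contradicts the definition of $c$.
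\end{proof}

\section{Approximation with smooth potentials}\label{pot}

Fix $n\ge2$, $k\ge1$ and an even integer $p\ge4$. Let $V_N$ be the space of $\R^n$-valued trigonometric polynomials with mean zero and degree at most $N$. It has dimension $2nN$. Let $S_N=\{x\in V_N:\|\dot x\|_2=1\}$ and
\[
F(x):=\min_{v\in\R^n}\int|x+v|^p .
\]
For $x\ne0$ the integral is a coercive polynomial in $v$ with positive definite Hessian. Hence the minimizer $v(x)$ is unique and smooth in $x$, and $F$ is a smooth invariant function on $S_N$. For $N\ge k$ define
\begin{equation}\label{muN}
\mu_N:=\inf\big\{\mu:\alpha(\{x\in S_N:F(x)\le\mu\})>nN-k\big\}.
\end{equation}
We will see in Proposition \ref{upcrit} that $c_k(D^n\times D^n)\le\mu_N^{-1/p}$. The purpose of this section is to estimate these numbers for large $N$ and $p$.

\begin{lemma}\label{finite}
We have $(2\pi k)^{-p}\le\mu_N\le1$. Moreover, $F|_{S_N}$ has a critical point $x_N$ with $F(x_N)=\mu_N$ at which the Hessian has at most $2k-2$ positive eigenvalues.
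\end{lemma}
\begin{proof}
On $S_N$ we have $\|x\|_\infty\le1$, so $\mu_N\le1$. On $S_k$ we have $\|x+v\|_p\ge\|x\|_2\ge(2\pi k)^{-1}$. Therefore, if $\mu<(2\pi k)^{-p}$, the set $\{F\le\mu\}\subset S_N$ misses $V_k$. Projecting it to $V_N/V_k$ shows that its index is at most $n(N-k)\le nN-k$. This proves the lower bound.

Invariant functions all of whose critical orbits are non-degenerate are $C^2$-dense among the smooth invariant functions on $S_N$ \cite{W69}. Let $\tilde F$ be such a function, and define $\tilde\mu$ from $\tilde F$ as in \eqref{muN}. Put $j=nN-k$. For every $\varepsilon>0$, the class $e^j$ vanishes on $\{\tilde F\le\tilde\mu-\varepsilon\}$ but not on $\{\tilde F\le\tilde\mu+\varepsilon\}$. So the rational equivariant cohomology of this pair is non-zero in degree $2j$.

All stabilizers are finite, so a non-degenerate critical orbit contributes to this cohomology only in the degree equal to its Morse index. Hence there is a critical orbit of Morse index $2j$ at level $\tilde\mu$. Its Hessian has $(2nN-1)-1-2j=2k-2$ positive eigenvalues. Now let $\tilde F\to F$ in $C^2$. Then $\tilde\mu\to\mu_N$, and we take for $x_N$ an accumulation point of these critical orbits.
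\end{proof}

\begin{proposition}\label{solution}
There are an accumulation point $\mu=\mu(p)$ of the sequence $(\mu_N)$ and a smooth loop $u\colon S^1\to\R^n$ such that
\begin{equation}\label{ode}
\ddot u+\nu u=0,\quad\text{where }\nu:=\frac{|u|^{p-2}}{\mu},\qquad \int|\dot u|^2=1,\qquad\int|u|^p=\mu .
\end{equation}
Furthermore, as a critical point of
\[
I_\mu(u):=\int\Big(\frac{|\dot u|^2}2-\frac{|u|^p}{p\mu}\Big)
\]
on $H^1(S^1,\R^n)$, the loop $u$ has Morse index at most $2k+n-1$.
\end{proposition}
\begin{proof}
The map $x\mapsto x+v(x)$ embeds $S_N$ in $V_N\oplus\R^n$ as a submanifold of codimension $n+1$, on which $I_{\mu_N}=\frac12-F/(p\mu_N)$. Let $u_N=x_N+v(x_N)$. The differential of $I_{\mu_N}$ at $u_N$ vanishes along this submanifold. It vanishes on the constants by the choice of $v$. It also vanishes on $u_N$, because $\int|\dot u_N|^2=1=\mu_N^{-1}\int|u_N|^p$. These directions span $V_N\oplus\R^n$. So $u_N$ is a critical point of $I_{\mu_N}$ on that space, with Morse index at most $(2k-2)+(n+1)$.

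The sequence $u_N$ is bounded in $H^1$. It is then bounded in $H^2$, since $-\ddot u_N$ is the $L^2$-projection of $\mu_N^{-1}|u_N|^{p-2}u_N$ onto $V_N\oplus\R^n$. Along a subsequence, $\mu_N\to\mu>0$ and $u_N\to u$ in $C^1$, and $u$ satisfies \eqref{ode}. Suppose that the Hessian of $I_\mu$ at $u$ were negative definite on a space of dimension $2k+n$. By density we could take this space to consist of trigonometric polynomials, and this would contradict the index bound for $u_N$ with $N$ large.
\end{proof}

We need two facts from Sturm theory \cite[Chapter 8]{CL55} on non-trivial solutions of the scalar equation $\ddot h+P(t)h=0$, with $P$ continuous.
\begin{itemize}
\item[(S1)] If $P$ and $h$ are $1$-periodic and $h$ has $2j>0$ zeros in $S^1$, then the form $g\mapsto\int(\dot g^2-Pg^2)$ has index at least $2j-1$ on $H^1(S^1,\R)$.
\item[(S2)] If $h$ has no zero in $(0,t)$, then $\min_{[0,t]}P\le\pi^2/t^2$.
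\end{itemize}

\begin{proposition}\label{limit}
We have $\liminf_{p\to\infty}\mu(p)^{-1/p}\le\ell_{n,k}$.
\end{proposition}
\begin{proof}
Let $u$ be the loop of Proposition \ref{solution}, let $r=|u|$, and let $B$ be the Hessian of $I_\mu$ at $u$. We first show that for large $p$ there are positive integers $a,q$ such that
\begin{equation}\label{type}
\kappa(a,q)\le k,\qquad |u(1/q)-u(0)|=2r(0)\Big|\sin\frac{\pi a}q\Big|,
\end{equation}
and $r$ has minimal period $1/q$. Since the force is central, there are two cases.

\smallskip
\emph{Non-zero angular momentum.} Here $u$ lies in a plane, where it has polar coordinates $(r,\theta)$ with $r^2\dot\theta=J>0$ constant. Let $a\ge1$ be its winding number. The radial equation is
\[
\ddot r=-\mu^{-1}r^{p-1}+J^2r^{-3}.
\]
So $\dot r$ solves $\ddot h+Ph=0$ with $P=(p-1)\nu+3\dot\theta^2$. For a variation $(h,\varphi)$ of $(r,\theta)$ we have
\[
\begin{split}
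B&=\int\big(\dot h^2+\dot\theta^2h^2+4r\dot\theta h\dot\varphi+r^2\dot\varphi^2-(p-1)\nu h^2\big)\\
&=\int(\dot h^2-Ph^2)+\int(r\dot\varphi+2\dot\theta h)^2 .
\end{split}
\]
Under the single condition $\int\dot\theta h/r=0$, there is a periodic $\varphi$, depending linearly on $h$, which makes the last integral vanish. Hence the index of $B$ on planar variations is at least the index of $\int(\dot h^2-Ph^2)$ minus one.

If $r$ is constant, then $\nu=\dot\theta^2\ge4\pi^2$ and $P>4\pi^2p$. The index of $B$ is then at least $2\lfloor\sqrt p\rfloor$, which is impossible for large $p$. So $r$ has a minimal period $1/q$. Since $\dot\theta=J/r^2$, the angle $\theta$ increases by $2\pi a/q$ over this period, which gives the equality in \eqref{type}. The function $\dot r$ has $2q$ zeros, so by (S1) the planar index is at least $2q-2$.

The form $B$ is the direct sum of its planar part and of $n-2$ copies of $\int(\dot h^2-\nu h^2)$. The equation $\ddot h+\nu h=0$ has the solution $r\cos\theta$, which has $2a$ zeros. By (S1), the index of $B$ is at least
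\begin{equation}\label{count}
2q-2+(n-2)(2a-1)=2\kappa(a,q)+n-2 .
\end{equation}
This number is at most $2k+n-1$, and therefore $\kappa(a,q)\le k$.

\smallskip
\emph{Zero angular momentum.} Here $u$ lies on a line through $0$, and its coordinate $s$ solves $\ddot s=-s^{p-1}/\mu$. Let $1/a$ be the minimal period of $s$, and put $q=2a$. Then $u(t+1/q)=-u(t)$, and both $s$ and $\dot s$ have $2a$ zeros. The form $B$ is the direct sum of $\int(\dot h^2-(p-1)\nu h^2)$ and of $n-1$ copies of $\int(\dot h^2-\nu h^2)$. Applying (S1) to $\dot s$ and to $s$, we see that its index is at least $n(2a-1)$. This is again the number \eqref{count}, so \eqref{type} holds.

\smallskip
We now let $p\to\infty$. By \eqref{type} we have $q\le k+1$. Passing to a subsequence, we may assume that $q$ and the distance $a_0$ from $a$ to $q\Z$ do not depend on $p$. The energy $\frac12|\dot u|^2+|u|^p/(p\mu)$ is constant, and integration over $S^1$ shows that it equals $\frac12+\frac1p$. Thus $|\dot u|\le2$. We also have $|u|\le\|u\|_p+\|\dot u\|_2\le2$.

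Shift time so that $r(0)=\max r$. In both cases $r(1/q-t)=r(t)$, and on $(0,\frac1{2q})$ the function $\dot r$ is negative and solves an equation $\ddot h+Ph=0$ with $P\ge(p-1)\nu$. As $\nu$ decreases on this interval, (S2) gives
\[
\nu(1/q-t)=\nu(t)\le\frac{\pi^2}{(p-1)t^2},\qquad 0<t<\frac1{2q}.
\]
Hence $\ddot u\to0$ uniformly on compact subsets of $(0,1/q)$. Along a further subsequence, $\dot u$ converges boundedly on $(0,1/q)$ to a constant vector. This is a unit vector, because $|\dot u|$ is $1/q$-periodic and $\int|\dot u|^2=1$. So $|u(1/q)-u(0)|\to1/q$. From \eqref{type} we get $a_0\ne0$ and $r(0)\to1/\ell(a_0,q)$.

For every small $\delta>0$ we have $(r(0)-2\delta)\delta^{1/p}\le\|u\|_p\le r(0)$. Consequently $\mu(p)^{-1/p}=\|u\|_p^{-1}\to\ell(a_0,q)$. Finally, $1\le a_0\le q/2$ and $a_0\le a$. Hence $\kappa(a_0,q)\le k$ and $\ell(a_0,q)\le\ell_{n,k}$.
\end{proof}

\section{Comparison with circular domains}\label{circ}

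Throughout this section $n\ge2$ and $1\le a\le q/2$. Consider the gauge
\begin{equation}\label{gauge}
G_{a,q}:=\pi a\rho+\frac\pi2(q-2a)(\rho-2L)=\frac{\pi q}2(\rho-2L)+2\pi aL .
\end{equation}
Its sublevel sets are invariant under $O(n)$ and under multiplication by $e^{it}$.

\begin{proposition}\label{embed}
If $0<c<\ell(a,q)$, then a compactly supported Hamiltonian diffeomorphism of $\C^n$ maps $Y:=\{G_{a,q}\le c\}$ into $D^n\times D^n$.
\end{proposition}
\begin{proof}
On $Y$ we have $L\le L_0:=c/(2\pi a)<1$. By \eqref{rel}, the points of $Y$ with $Q=0$ already lie in the bidisc. On the open set $\mathcal U=\{Q\ne0\}$ let $\theta=\arg Q$. By \eqref{rel} again, a point of $\mathcal U$ with $L<1$ lies in the bidisc exactly when $\rho<R(\theta,L)$, where $R>2L$ is the continuous function defined by
\[
R+\sqrt{R^2-4L^2}\,|\cos\theta|=2 .
\]

We compute the average $\overline R(L)$ of $R$ with respect to $\theta$. By symmetry it is enough to consider $0\le\theta\le\pi/2$. This range is covered by the boundary points $x=(1,0,\dots,0)$, $y=(s,L,0,\dots,0)$ with $0\le s\le\sqrt{1-L^2}$. At these points
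\[
\rho\pm2L=s^2+(1\pm L)^2,\qquad Q=1-L^2-s^2+2is,\qquad
\frac{d\theta}{ds}=\frac{2(1-L^2+s^2)}{\rho^2-4L^2}.
\]
Writing $L=\cos\varphi$ with $0<\varphi\le\pi/2$, we obtain
\begin{equation}\label{average}
\frac\pi2(\overline R-2L)=\int_0^{\sqrt{1-L^2}}\frac{2(1-L^2+s^2)}{s^2+(1+L)^2}\,ds=2(\sin\varphi-\varphi\cos\varphi).
\end{equation}
Since the sine is concave on $[0,\pi/2]$, it follows that
\[
\frac{\pi q}2(\overline R-2L)+2\pi aL
=2q\Big(\sin\varphi+\Big(\frac{\pi a}q-\varphi\Big)\cos\varphi\Big)\ge\ell(a,q).
\]
Comparing with \eqref{gauge}, we find that on $Y$
\[
\rho\le\overline R(L)-\frac{2(\ell(a,q)-c)}{\pi q}.
\]

Approximate $R-\varepsilon$ uniformly, with $\varepsilon>0$ small, by a smooth function $R_1(\theta,L^2)$. We can arrange that $2L<R_1<R$ for $L\le L_0$, and that the $\theta$-average $R_0(L^2)$ of $R_1$ satisfies $\rho<R_0$ on $Y$. For $0\le t\le1$ put
\[
R_t=(1-t)R_0+tR_1,\qquad X_t=\{z\in\mathcal U: L\le L_0,\ \rho=R_t(\theta,L^2)\}.
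\]
For $L\le L_0$ the difference $R_t-2L$ has a positive lower bound. So $X=\bigcup_tX_t$ is a compact subset of $\mathcal U$.

As $R_1-R_0$ has average zero, there is a smooth function $H(\theta,L^2)$, periodic in $\theta$, with $-4\,\partial_\theta H=R_1-R_0$. Regard $H$ as a Hamiltonian on $\mathcal U$. Its flow preserves $\theta$ and $L^2$, since these two functions Poisson commute. The flow $z\mapsto e^{2it}z$ of $\rho$ preserves $L$ and has $\dot\theta=4$. By antisymmetry of the Poisson bracket, along the flow of $H$ we have $\dot\rho=-4\,\partial_\theta H=R_1-R_0$.

Multiply $H$ by an $O(n)$-invariant cut-off which has compact support in $\mathcal U$ and equals $1$ near $X$. The resulting flow $\phi_t$ preserves $L$, fixes $\{Q=0\}$ pointwise, and maps $X_0$ onto $X_t$. Let $z\in Y\cap\mathcal U$. The value of $\rho-R_t$ at $\phi_t(z)$ is negative for $t=0$. It never vanishes, because $z\notin X_0$. Thus $\rho<R_1<R$ at $\phi_1(z)$, and $\phi_1(Y)\subset D^n\times D^n$.
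\end{proof}

\begin{remark}
For $n=2$, the functions $\frac\pi2(\rho\pm2L)$ are the two toric moment coordinates, arranged by size. Formula \eqref{average} then describes the curve found by Ramos \cite{R17}.
\end{remark}

The capacities of $Y$ will be estimated by means of the following inequality.

\begin{lemma}\label{holo}
Let $w(\zeta)=\sum_{j\ge0}w_j\zeta^j$ be a holomorphic map from the unit disc to $\C^n$ with $\mathcal D(w):=\sum j|w_j|^2<\infty$. If $w\cdot w$ vanishes to order at least $m$ at $0$, then
\[
\mathcal D(w)\ge\frac m2\int(\rho-2L)\big(w(e^{2\pi it})\big)\,dt .
\]
\end{lemma}
\begin{proof}
Replacing $w(\zeta)$ by $w(\zeta^2)$ doubles both $\mathcal D$ and $m$, and leaves the integral unchanged. So we may assume that $m$ is even. The case $m=0$ is trivial. For $m\ge2$ we construct a holomorphic map $\tilde w$ such that
\begin{equation}\label{step}
\tilde w\cdot\tilde w=\frac{w\cdot w}{\zeta^{2}},\qquad |\tilde w|=|w|\ \text{ for }|\zeta|=1,\qquad
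\mathcal D(w)-\mathcal D(\tilde w)\ge\int(\rho-2L)(w).
\end{equation}
By \eqref{rel}, the function $\rho-2L$ takes the same values on $w$ and $\tilde w$ along the unit circle. The lemma therefore follows from \eqref{step} by induction.

If $w(0)=0$, take $\tilde w=w/\zeta$. Then $\mathcal D(w)-\mathcal D(\tilde w)=\int\rho(w)$.

If $w(0)\neq0$, its real and imaginary parts are orthogonal and have equal length. After applying an element of $O(n)$, we may assume that $w(0)$ is a multiple of $(1,i,0,\dots,0)$. Denote the components of $w$ by $w^{(j)}$, and introduce the unitary coordinates
\[
f=\frac{w^{(1)}-iw^{(2)}}{\sqrt2},\qquad g=\frac{w^{(1)}+iw^{(2)}}{\sqrt2},\qquad v=(w^{(3)},\dots,w^{(n)}).
\]
We have $w\cdot w=2fg+v\cdot v$, with $f(0)\ne0$ and $v(0)=0$. Since $m\ge2$, the function $g$ vanishes to second order at $0$. Let $\tilde w$ be the map with coordinates $(f,g/\zeta^2,v/\zeta)$. The first two conditions in \eqref{step} hold, and
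\[
\mathcal D(w)-\mathcal D(\tilde w)=\int\big(2|g|^2+|v|^2\big)=\int\big(\rho(w)-(|f|^2-|g|^2)\big).
\]
Writing $w=x+iy$, we have $|f|^2-|g|^2=2(x_1y_2-x_2y_1)\le2L(w)$. This proves \eqref{step}.
\end{proof}

\section{The Ekeland-Hofer capacities of $D^n\times D^n$}\label{cap}

We begin with a criterion for lower bounds, valid in any dimension. It is a counterpart of the criterion for upper bounds in \cite[Proposition 4.1]{BFP20}. Note that the map $\Phi$ need not be linear.

\begin{proposition}\label{lowcrit}
Let $G$ be a gauge, and let $S^1$ act linearly on $\C^{k-1}$ with no non-zero fixed vector. Suppose that $\Phi\colon E^+\to\C^{k-1}$ is continuous and equivariant, and that
\[
\A(z)\ge\int G(z)\qquad\text{whenever }\Phi(z)=0 .
\]
Then $c_k(\{G\le1\})\ge1$.
\end{proposition}
\begin{proof}
For every $\varepsilon>0$ there is a smooth gauge between $(1-\varepsilon)G$ and $G$, so we may assume that $G$ is smooth. Suppose that $c_{H,k}<\sigma$ for some $\sigma\in(0,1)$ and some $H$ admissible for $\{G\le1\}$. Choose $\delta>0$ such that $H=0$ on $\{G\le1+3\delta\}$. Choose smooth convex functions $f,g$ on $\R$ such that
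\begin{itemize}
\item $f=0$ on $(-\infty,1]$ and $f'=\sigma$ on $[1+\delta,\infty)$;
\item $g=0$ on $(-\infty,1+\delta]$ and $g'=\beta-\sigma$ on $[1+2\delta,\infty)$.
\end{itemize}
Here $\beta\notin\Sigma(G)$ is taken so large that $g(G)\ge H$. For $s\ge1$ put
\[
f_s(\tau)=f(\tau)+g(\tau-s+1),\qquad H_s=f_s(G),\qquad c(s)=c_{H_s,k}.
\]
Since $H_1\ge H$, we have $c(1)<\sigma$.

Let $\ind\xi\ge k$ and $R>0$. By Lemma \ref{spheres}, the map $\Phi$ has a zero $z$ in $\xi\cap RS^+$, for otherwise that set would have index at most $k-1$. Now $H_s\le\sigma G+\beta G^2/s$, and $E$ embeds in $L^4$. Evaluating $\A_{H_s}$ at $z$ gives
\[
c(s)\ge(1-\sigma)\frac{R^2}2-\frac{CR^4}s\qquad\text{for all }R>0,
\]
with $C$ independent of $R$ and $s$. Hence $c(s)>0$, and $c(s)\to\infty$ as $s\to\infty$. Also $|H_s-H_{s'}|\le\beta|s-s'|$, so $c(s)$ is finite and continuous. By Lemma \ref{crit}, every number in the interval $(c(1),\sigma)$ is a critical value of $\A_{H_s}$ for some $s$.

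On the other hand, a critical point of $\A_{H_s}$ is a $1$-periodic orbit on a level $\{G=\tau\}$ with $T:=f_s'(\tau)\in\Sigma(G)\cup\{0\}$. Its critical value is $T\tau-f_s(\tau)$. If $\tau\ge1+\delta$, convexity gives $f_s(\tau)\le T(\tau-1)$, so this value is at least $T\ge\sigma$. If $\tau\le1+\delta$, the value is
\[
f^*(T):=\max_{0\le t\le1+\delta}(Tt-f(t)).
\]
The function $f^*$ is Lipschitz and does not depend on $s$. So the interval $(c(1),\sigma)$ is contained in the set $f^*(\Sigma(G)\cup\{0\})$, which has measure zero. This is a contradiction.
\end{proof}

\begin{theorem}\label{lower}
For all $n\ge2$ and $k\ge1$ we have $c_k(D^n\times D^n)\ge\ell_{n,k}$.
\end{theorem}
\begin{proof}
Let $1\le a\le q/2$ and $\kappa=\kappa(a,q)\le k$. View $z\in E^+$ as the holomorphic map $\sum_{j\ge1}z_j\zeta^j$. Let $Q_j=\sum_{l=1}^{j-1}z_l\cdot z_{j-l}$ be the Taylor coefficients of $z\cdot z$, and define
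\begin{equation}\label{Phi}
\Phi(z)=(z_1,\dots,z_{a-1},Q_{2a},\dots,Q_{q-1}).
\end{equation}
The target has complex dimension $n(a-1)+q-2a=\kappa-1$. The map is equivariant when $z_j$ and $Q_j$ are given the weight $j$.

If $\Phi(z)=0$, then $z=\zeta^aw$, where $w\cdot w$ vanishes to order at least $q-2a$. By Lemma \ref{holo} and \eqref{gauge},
\[
\A(z)=\pi a\int\rho(w)+\pi\mathcal D(w)\ge\int G_{a,q}(w)=\int G_{a,q}(z).
\]
Proposition \ref{lowcrit} and scaling give $c_\kappa(\{G_{a,q}\le c\})\ge c$ for all $c>0$. By Proposition \ref{embed}, $c_k(D^n\times D^n)\ge c_\kappa(D^n\times D^n)\ge\ell(a,q)$.
\end{proof}

For the opposite inequality we build a set of pseudoindex at least $k$ out of the function $F$ of Section \ref{pot}. The finite dimensional approximation in the proof is modeled on \cite[Proposition 1]{EH90}; see also \cite{BFP20,BBLM23}.

\begin{proposition}\label{upcrit}
For every even $p\ge4$ and every $N\ge k$ we have $c_k(D^n\times D^n)\le\mu_N^{-1/p}$.
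\end{proposition}
\begin{proof}
Fix $0<\mu<\mu_N$ and put $c=\mu^{-1/p}$. Define a closed invariant cone $\mathcal C$ and an invariant set $W$ by
\[
\mathcal C=\{x\in V_N:F(x)\ge\mu\|\dot x\|_2^p\},\qquad W=\{x+iy\in E:x\in\mathcal C+\R^n\}.
\]
We first prove that $\ind W\ge k$. Let $h\in\Gamma$. For $z\in S^+$, let $\psi(z)$ be $\re h(z)$ minus its mean. Then
\[
\psi(z)=e^{\gamma^+(z)}\re z+K_1(z),
\]
where $K_1$ has precompact image. The map $h$ sends the closed set $Z=\psi^{-1}(\mathcal C)$ onto $W\cap h(S^+)$. We must show that $\alpha(Z)\ge k$.

For $M\ge N$, let $P_M$ be the Fourier projection onto $V_M$. Let $S_M^+$ consist of the elements of $S^+$ of degree at most $M$, and let
\[
Z_M=\{z\in S^+_M:P_M\psi(z)\in\mathcal C\}.
\]
The set $V_M\setminus\mathcal C$ is the union of the open sets $V_M\setminus V_N$ and $\{x\in V_M:P_Nx\notin\mathcal C\}$. The first has index at most $n(M-N)$. The second maps equivariantly to $\{x\in S_N:F(x)\le\mu\}$, so by \eqref{muN} it has index at most $nN-k$. Since $P_M\psi$ maps $S_M^+\setminus Z_M$ to $V_M\setminus\mathcal C$, we get $\alpha(S_M^+\setminus Z_M)\le nM-k$. As $\alpha(S_M^+)=nM$, it follows that $\alpha(Z_M)\ge k$.

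Consider any sequence $z^{M}\in Z_M$ with $M\to\infty$. We have
\[
e^{\gamma^+(z^M)}\re z^M=P_M\psi(z^M)-P_MK_1(z^M).
\]
The first term on the right is bounded in the finite dimensional space $V_N$. The second is precompact, and $\gamma^+(z^M)$ is bounded. Since $\re$ is an isomorphism from $E^+$ onto the real loops in $E$ with mean zero, a subsequence of $z^M$ converges. Its limit lies in $Z$. Hence every neighborhood of $Z$ contains $Z_M$ for large $M$. Choosing a neighborhood with the same index as $Z$, we obtain $\alpha(Z)\ge k$.

We now estimate the action on $W$. If $x+iy\in W$ and $m=\|x\|_\infty$, then
\[
\A(x+iy)=-\int y\cdot\dot x,\qquad \|\dot x\|_2\le c\|x\|_p\le cm .
\]
Fix $b>1$. For every $\lambda>0$ there is a Hamiltonian $H$, admissible for the bidisc, with
\[
H(x+iy)\ge\lambda(|x|-b)_+^2+\lambda(|y|-b)_+^2 .
\]
Since $|y||\dot x|-\lambda(|y|-b)_+^2\le b|\dot x|+|\dot x|^2/(4\lambda)$, on $W$ we have
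\begin{equation}\label{est}
\A_H(x+iy)\le bcm+\frac{c^2m^2}{4\lambda}-\lambda\int(|x|-b)_+^2 .
\end{equation}
Suppose that $m>b^2$, and let $|x(t_0)|=m$. Then
\[
|x(t)|-b\ge m\big(1-b^{-1}-c|t-t_0|^{1/2}\big).
\]
So the integral in \eqref{est} is at least $\delta m^2$, where $\delta>0$ depends only on $b$ and $c$. For large $\lambda$, the right side of \eqref{est} is therefore negative whenever $m>b^2$. Thus
\[
c_k(D^n\times D^n)\le\sup\A_H(W)\le b^3c+\frac{c^2b^4}{4\lambda}.
\]
It remains to let $\lambda\to\infty$, then $b\to1$, and then $\mu\to\mu_N$.
\end{proof}

\begin{theorem}\label{upper}
For all $n\ge2$ and $k\ge1$ we have $c_k(D^n\times D^n)\le\ell_{n,k}$.
\end{theorem}
\begin{proof}
Since $\mu(p)$ is an accumulation point of $(\mu_N)$, Proposition \ref{upcrit} gives $c_k(D^n\times D^n)\le\mu(p)^{-1/p}$ for every even $p\ge4$. Now apply Proposition \ref{limit}.
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove the Main Theorem.

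\begin{remark}
In \cite{BFP20} the index $\alpha$ is replaced by a genus, defined through equivariant maps to $\C^j\setminus\{0\}$. The Main Theorem holds with that convention too. The genus is at least $\alpha$, so the upper bound persists. The proof of the lower bound is unchanged, once the components of \eqref{Phi} are raised to powers that make their weights equal.
\end{remark}

\section{Applications}\label{appl}

We use the extension after restriction principle \cite{EH89}: a symplectic embedding of a bounded star-shaped open set agrees, on any given compact subset, with a compactly supported symplectomorphism. We also use two computations from \cite{EH90}. The $k$-th capacity of the ellipsoid $\{\sum\pi|z_j|^2/A_j<1\}$ is the $k$-th smallest of the positive integer multiples of $A_1,\dots,A_n$, counted with repetitions. The $k$-th capacity of the complex polydisc $P(A)=\{\pi|z_j|^2<A\text{ for all }j\}$ is $kA$.

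Let $B(A)=\{z\in\C^n:\pi|z|^2<A\}$. The bidisc is contained in $B(2\pi)$. In high dimension no symplectic embedding does much better than this inclusion, even after stabilization.

\begin{corollary}\label{ball}
Let $n\ge2$ and $m\ge0$. If $D^n\times D^n\times\C^m$ embeds symplectically into $B(A)\times\C^m$, then
\[
A\ge2(n+1)\sin\frac{\pi}{n+1}\ge2\pi-\frac{\pi^3}{3(n+1)^2}.
\]
\end{corollary}
\begin{proof}
Consider the gauge $G(z,z')=G_{1,n+1}(z)+\pi|z'|^2$ on $\C^n\times\C^m$. Loops $z'$ with only positive frequencies satisfy $\A(z')\ge\pi\int|z'|^2$. Since $\kappa(1,n+1)=n$, Proposition \ref{lowcrit} with the map \eqref{Phi} gives $c_n(\{G\le c\})\ge c$.

Let $c<c'<\ell(1,n+1)$. By Proposition \ref{embed}, the set $\{G<c'\}$ embeds into $D^n\times D^n\times\C^m$. Hence a compactly supported symplectomorphism maps $\{G\le c\}$ to a compact subset of $B(A)\times\C^m$. For large $T$ this subset lies in the ellipsoid $\{\pi|z|^2/A+\pi|z'|^2/T<1\}$, whose $n$-th capacity is $A$. Thus $c\le A$ for every $c<\ell(1,n+1)$. The second inequality follows from $\sin t\ge t-t^3/6$.
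\end{proof}

\begin{remark}
For $n=2$ the bound is $3\sqrt3$, which is sharp by \cite{R17}. For $n=3$ it is $4\sqrt2\approx5.66$, while for $m=0$ the volume gives only $A\ge4.72\ldots$. We do not know whether Corollary \ref{ball} is sharp for $n\ge3$.
\end{remark}

The next corollary gives the growth rate of the capacities, and with it an obstruction to embeddings into the bidisc.

\begin{corollary}
For every $n\ge2$,
\[
\lim_{k\to\infty}\frac{c_k(D^n\times D^n)}k=\delta_n:=\max_{0\le t\le1/2}\frac{2\sin\pi t}{1+(n-2)t}.
\]
If $P(A)$ embeds symplectically into $D^n\times D^n$, then $A\le\delta_n$.
\end{corollary}
\begin{proof}
Put $t_a=a/q_a$. Since $q_a+(n-2)a=k+n-1$, the Main Theorem reads
\[
c_k(D^n\times D^n)=(k+n-1)\max_{1\le a\le\lceil k/n\rceil}\frac{2\sin\pi t_a}{1+(n-2)t_a}.
\]
As $k\to\infty$, the points $t_a$ become dense in $[0,1/2]$, which gives the limit. An embedding of $P(A)$ implies $kA\le c_k(D^n\times D^n)$ for all $k$, and hence $A\le\delta_n$.
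\end{proof}

\begin{remark}
For $n=2$ we recover the value $\delta_2=2$ of the cube capacity, which follows from \cite{R17,GH18}, as noted in \cite{BFP20}. In that case the maximum is attained at $t=1/2$, which corresponds to the diameters of the billiard. For $n\ge3$ the derivative at $t=1/2$ is negative, so the maximum is attained in the interior and $4/n<\delta_n<2\pi/n$.
\end{remark}

\end{document}
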